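\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bad}{\mathbf{Bad}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Singular, extremal, and bad limit points\\ without horoballs or games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the three main theorems of Beresnevich, Ghosh, Simmons and Velani on Diophantine approximation in geometrically finite Kleinian groups. All three follow from one elementary estimate for the shortest element of a coset. For the theorems on extremal sets and on badly approximable points, the disjointness lemmas of the original proofs are unnecessary: it is enough that the orbit of the origin is discrete. The separation inequality needed for singular points is obtained by applying the same estimate to both sides of a double coset.
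\end{abstract}

\section{The general setup and main results}

The rationals, together with $\infty$, form one orbit of the modular group. Starting with Patterson \cite{Pat}, this observation has grown into a theory in which the limit points of a Kleinian group are approximated by the orbit of a parabolic or hyperbolic fixed point. Beresnevich, Ghosh, Simmons \& Velani \cite{BGSV} added three theorems to this theory. The purpose of this note is to prove all three, in full generality, by simpler means.

Throughout, $G$ is a nonelementary, geometrically finite Kleinian group acting on the ball $B^{d+1}$ with hyperbolic metric $\rho$. Its limit set is $\Lambda\subseteq S^d$, and $G_y$ is the stabiliser of a point $y$. Loxodromic elements count as hyperbolic. For $g\in G$ put
\[
L_g:=|g'(0)|^{-1}=(1-|g(0)|^2)^{-1}=\cosh^2\big(\tfrac12\rho(0,g(0))\big),
\]
where $|g'|$ is the conformal dilation. Thus $L_g=L_{g^{-1}}\ge1$. The hypotheses on $G$ will be used in the following form.
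\begin{itemize}
\item[(D)] For each $T$, only finitely many $g\in G$ have $L_g\le T$.
\item[(B)] The parabolic fixed points fall into finitely many orbits, and each such point $p$ is \emph{bounded}: the $G_p$-images of some compact subset of $\Lambda\setminus\{p\}$ cover $\Lambda\setminus\{p\}$.
\end{itemize}
Property (D) is discreteness. Property (B) is part of the standard description of geometrical finiteness \cite{BM,Bow}, and boundedness of the parabolic points is now usually included in the definition.

\subsection{Dirichlet's theorem and singular points of $\Lambda$}\label{singsec}

If $G$ has parabolic elements, let $Y=P$ consist of one point from each orbit of parabolic fixed points. If not, let $Y=\{\eta,\eta'\}$ consist of the two fixed points of a hyperbolic element. Set
\[
\Delta(L,N):=\begin{cases}(LN)^{-1/2}&\text{if } Y=P,\\ N^{-1}&\text{if } Y=\{\eta,\eta'\}.\end{cases}
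\]
The analogue of Dirichlet's theorem \cite{Pat,SV} approximates every limit point by some $g(y)$, with $y\in Y$ and $L_g\le N$, to within a constant multiple of $\Delta(L_g,N)$. A point $\xi\in\Lambda$ is \emph{singular} if for each $\ep>0$ there is an $N_0$ such that, for all $N\ge N_0$, the inequalities
\begin{equation}\label{sing}
|\xi-g(y)|<\ep\,\Delta(L_g,N),\qquad L_g<N
\end{equation}
have a solution $g\in G$, $y\in Y$.\footnote{We let $N$ be real. Restricting to integers gives the same notion, since $\lfloor N\rfloor\ge N/2$ for $N\ge1$.} Khintchine \cite{Kh} showed that the singular real numbers are the rationals, and the first theorem of \cite{BGSV} extends this.

\begin{theorem}\label{thsing}
With $Y$ as above, the set of singular points of $\Lambda$ is exactly $G(Y)$.
\end{theorem}

\subsection{Khintchine's theorem and extremal subsets of $\Lambda$}

Let $y$ be a parabolic or hyperbolic fixed point of $G$. For a decreasing function $\psi:[0,\infty)\to[0,\infty)$, let
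\[
W_y(\psi):=\{\xi\in\Lambda:\ |\xi-g(y)|<\psi(L_g)\text{ for infinitely many }g\in G\}.
\]
The Patterson measure of this set is described by Khintchine-type theorems \cite{Pat,SV}. The second theorem of \cite{BGSV} is a convergence statement for much more general measures. A probability measure $\mu$ supported on $K$ is \emph{weakly absolutely $\alpha$-decaying} if there are $C,r_0>0$ such that
\begin{equation}\label{decay}
\mu(B(x,\ep r))\le C\ep^\alpha\mu(B(x,r))\qquad(x\in K,\ 0<r<r_0,\ 0<\ep\le1).
\end{equation}

\begin{theorem}\label{thext}
Let $y$ be a parabolic or hyperbolic fixed point of $G$, let $\alpha>0$, and let $\mu$ be a weakly absolutely $\alpha$-decaying measure supported on a compact set $K\subseteq\Lambda$. Then
\[
\mu(K\cap W_y(\psi))=0\qquad\text{if}\qquad\sum_{r=1}^\infty r^{\alpha-1}\psi(r)^\alpha<\infty .
\]
\end{theorem}

The sum converges for $\psi(r)=r^{-\tau}$ whenever $\tau>1$, so $K$ is $\mu$-extremal in the sense of \cite{BGSV}.

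\subsection{Jarn\'{\i}k's theorem and ``Bad'' points in subsets of $\Lambda$}

The badly approximable limit points are the elements of
\[
\bad_y:=\Big\{\xi\in\Lambda:\ \inf_{g\in G}L_g\,|\xi-g(y)|>0\Big\}.
\]
Jarn\'{\i}k's theorem that the badly approximable numbers have full Hausdorff dimension carries over to $\bad_y$; see \cite{FSU} for a very general version and for the history. The third theorem of \cite{BGSV} says that it also holds inside regular subsets of $\Lambda$. Given $\delta>0$, a set $K$ is \emph{Ahlfors $\delta$-regular} if it supports a probability measure $\mu$ such that, for some $C,r_0>0$,
\begin{equation}\label{reg}
C^{-1}r^\delta\le\mu(B(x,r))\le Cr^\delta\qquad(x\in K,\ 0<r<r_0).
\end{equation}

\begin{theorem}\label{thbad}
Let $y$ be a parabolic or hyperbolic fixed point of $G$, and let $K\subseteq\Lambda$ be compact and Ahlfors $\delta$-regular. Then
\[
\dim(K\cap\bad_y)=\dim K=\delta .
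\]
\end{theorem}

\begin{rem}
In \cite{BGSV}, the point $y$ of Theorems \ref{thext} and \ref{thbad} is taken to be parabolic whenever $G$ has parabolic elements. We do not need this restriction.
\end{rem}

\subsection{Earlier proofs and the present one}

All three proofs in \cite{BGSV} rest on two disjointness lemmas, which are quoted there from the literature. The parabolic one comes from an invariant family of disjoint horoballs \cite{Bow}, together with the fact that the top of each horoball is close to the orbit $G(0)$ \cite[Lemma 2.2]{SV}. The hyperbolic one is a separate theorem of Patterson \cite{Pat}. Theorem \ref{thbad} then takes three further steps: $\bad_y$ is winning for McMullen's absolute game \cite{McM,MM}, hence for Schmidt's game on $K$ \cite{BFKRW}, hence of full dimension in $K$ \cite{Fish}. Weil \cite{Weil} has a streamlined axiomatic treatment of such games, whose application to cusps also starts from disjoint horoballs.

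Our route is as follows. If $g$ is shortest in its coset $gG_y$, then $g(y)$ lies within $O(1/L_g)$ of $g(0)$ (Lemma \ref{short}). So the approximating points cannot cluster, because the points $g(0)$ cannot (Lemma \ref{count}). This is much weaker than disjointness, but it suffices for Theorems \ref{thext} and \ref{thbad}. Only Theorem \ref{thsing} needs a lower bound for the distance between two approximating points, and we deduce that bound from Lemma \ref{short} as well. We use no invariant horoballs, no Margulis lemma, no Bieberbach theorem and no games.

Several of the ideas are borrowed.
\begin{itemize}
\item Well-chosen coset representatives appear in \cite{Pat,SV,BGSV}. Lemma \ref{short} is a version of the statement about tops of horoballs that can be proved without the horoballs. Its parabolic case ends with the classical argument that a parabolic fixed point is not conical (cf.\ \cite{BM}). Lemma \ref{count} is a relative of the bounded overlap of Sullivan's shadows \cite{Sul}. Representatives of double coset classes, chosen by means of horoballs, are used for counting in \cite{HP}.
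\item The comparison of two approximations in Theorem \ref{thsing} is a variant of Khintchine's argument \cite{Kh}. The Borel--Cantelli estimate in Theorem \ref{thext} is that of \cite{BGSV} (see also \cite{Weiss,PV}), with bounded overlap in place of disjointness.
\item The Cantor set in Theorem \ref{thbad} is of the kind used by Kristensen, Thorn \& Velani \cite{KTV}. They remark that their framework covers $K=\Lambda$ for lattices and convex cocompact groups.
\end{itemize}

\section{Proof of Theorems \ref{thsing} \& \ref{thext}}

\noindent\textsl{Notation.} We write $a\ll b$, $b\gg a$ or $a=O(b)$ if $a\le cb$ with a constant $c>0$ depending only on $G$ and the distinguished fixed points. The balls $B(x,r)$ are Euclidean and open.

\subsection{Preliminaries}

We use three textbook identities for M\"obius transformations $g,h$ of the ball (see e.g.\ \cite{Nic}). For $a,b$ in the closed ball and $\xi\in S^d$,
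\begin{align}
|g(a)-g(b)|^2&=|g'(a)|\,|g'(b)|\,|a-b|^2,\label{mv}\\
|g'(\xi)|&=\frac1{L_g\,|\xi-g^{-1}(0)|^2}\ \ge\ \frac1{4L_g},\label{der}\\
L_{g^{-1}h}&=1+L_gL_h\,|g(0)-h(0)|^2.\label{dist}
\end{align}
The last of these is the usual formula for $\cosh^2\big(\frac12\rho(g(0),h(0))\big)$.

Recall also that \emph{the two fixed points of a hyperbolic element $\gamma\in G$ have the same stabiliser}. To see this, place them at $0$ and $\infty$ in the upper half-space model, and invert $\gamma$ if necessary so that it contracts. If $\beta\in G$ fixed $\infty$ but not $0$, the maps $\gamma^n\beta\gamma^{-n}$ would be similarities of equal ratio sending $0$ to the distinct points $\gamma^n\beta(0)\to0$, contrary to (D). In particular, no hyperbolic element of $G$ fixes a parabolic fixed point $p$. Hence $G_p$ acts by Euclidean isometries when $p$ is placed at $\infty$, and in the ball model $|\beta'(p)|=1$ for all $\beta\in G_p$.

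Call $g\in G$ \emph{$y$-minimal} if $L_g\le L_{g\beta}$ for all $\beta\in G_y$.

\begin{lemma}\label{short}
Let $y$ be a parabolic or hyperbolic fixed point of $G$. Every $y$-minimal $g$ satisfies
\[
|y-g^{-1}(0)|\gg1,\qquad |g'(y)|\ll\frac1{L_g},\qquad |g(y)-g(0)|\ll\frac1{L_g}.
\]
\end{lemma}

\begin{proof}
The first estimate gives the second by \eqref{der}, and the second gives the third by \eqref{mv}. So we prove the first.

If $y$ is hyperbolic, choose $\gamma\in G_y$ with $|\gamma'(y)|>1$. By minimality and the chain rule,
\[
L_g\le L_{g\gamma^{-1}}=L_{\gamma g^{-1}}=L_g/|\gamma'(g^{-1}(0))| .
\]
Thus $g^{-1}(0)$ avoids the neighbourhood of $y$ on which $|\gamma'|>1$.

If $y$ is parabolic, place it at $\infty$ in the upper half-space $\R^d\times(0,\infty)$, and let $o$ correspond to the origin. Put $x=g^{-1}(o)$ and let $t$ be its last coordinate. We must show that $|x-o|\ll1$. Minimality says that $o$ is a hyperbolically nearest point of $G_y(o)$ to $x$. Since $G_y(o)$ lies in a horizontal plane, $o$ is also nearest in the Euclidean sense.

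Fix a geodesic with both endpoints in $\Lambda$. Its image under $g^{-1}$ contains a point at bounded hyperbolic distance from $x$, and so at Euclidean distance $O(t)$ from $x$. A point with last coordinate $t'$ on any geodesic (a semicircle or a vertical line) is within $\sqrt2\,t'$ of a finite endpoint. Hence $x$ is within $O(t)$ of a point of $\Lambda\setminus\{\infty\}$, and by (B) that point is within $O(1)$ of $G_y(o)$. Therefore
\[
|x-o|\ll t+1 .
\]
This settles the case $t\le1$. For $t>1$, a fixed parabolic element $\gamma\in G_y$ moves $x$ horizontally by at most $2|x-o|+|\gamma(o)-o|\ll t$. Consequently
\[
\rho\big(o,g\gamma g^{-1}(o)\big)=\rho(x,\gamma(x))\ll1 .
\]
By (D) there are only finitely many possibilities for $g\gamma g^{-1}$, hence for its unique fixed point $g(y)$, hence for the coset $gG_y$. Each coset has finitely many minimal elements, so only finitely many $y$-minimal $g$ have $t>1$.
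\end{proof}

Now let $Y$ be any finite set of parabolic or hyperbolic fixed points. Define the \emph{height} of $z\in G(Y)$, and sort the points by height, as follows:
\[
H(z):=\min\{L_g:\ z\in g(Y)\},\qquad Z_n:=\{z\in G(Y):\ 2^n\le H(z)<2^{n+1}\}\quad(n\ge0).
\]
The sets $Z_n$ partition $G(Y)$, and they are finite by (D).

\begin{lemma}[Counting]\label{count}
There is an integer $m$ such that, for every $n\ge0$, each ball $B(\xi,2^{-n})$ contains at most $m$ points of $Z_n$.
\end{lemma}

\begin{proof}
Write each such point $z$ as $g(y)$ with $y\in Y$ and $L_g=H(z)$. Then $g$ is $y$-minimal, so $|g(0)-\xi|\ll2^{-n}$ by Lemma \ref{short}. By \eqref{dist}, any two of these elements $g,h$ satisfy $L_{g^{-1}h}\ll1$. Once $g$ is fixed, (D) leaves $O(1)$ choices for $h$.
\end{proof}

\subsection{Proof of Theorem \ref{thsing}}

Here $Y$ is as in \S\ref{singsec}. We first prove the separation inequality that is quoted in \cite[Lemmas 1 \& 2]{BGSV}. It is not used outside this subsection.

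\begin{lemma}\label{sep}
There is a constant $c>0$ such that $|z-w|\ge c\,\Delta(H(w),H(z))$ for all distinct $z,w\in G(Y)$ with $H(w)\le H(z)$.
\end{lemma}

\begin{proof}
Write $z=g(u)$ and $w=h(v)$, where $u,v\in Y$, $L_g=H(z)$ and $L_h=H(w)$. Choose $\sigma\in G_u$ and $\beta\in G_v$ so that $f:=(g\sigma)^{-1}h\beta$ has the least possible $L_f$, and put $q:=g\sigma$. Then $z=q(u)$ and $w=q(f(v))$, so $f(v)\ne u$.

By construction $f^{-1}$ is $u$-minimal and $f$ is $v$-minimal. Lemma \ref{short} gives $|u-f(0)|\gg1$ and $|f(v)-f(0)|\ll1/L_f$. Hence
\begin{equation}\label{apart}
|u-f(v)|\gg1
\end{equation}
once $L_f$ exceeds a constant. Only finitely many triples $(f,u,v)$ remain, and they have $f(v)\ne u$, so \eqref{apart} holds in all cases.

If $Y=P$, then $|q'(u)|=|g'(u)|$ and $|q'(f(v))|=|h'(v)|/|f'(v)|$. Lemma \ref{short} gives $|f'(v)|\ll1$, so by \eqref{mv}, \eqref{apart} and \eqref{der},
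\[
|z-w|^2=|q'(u)|\,|q'(f(v))|\,|u-f(v)|^2\gg|g'(u)|\,|h'(v)|\gg\frac1{L_gL_h}.
\]

If $Y$ is the fixed point set of a hyperbolic element $\gamma$, write $Y=\{u,u'\}=\{v,v'\}$. These points all have the same stabiliser. Moreover $f(v')\ne u'$: otherwise $f\gamma f^{-1}$ would fix $u'$, hence $u$, which would force $f(v)=u$. So \eqref{apart} also holds for $u',v'$, with the same $f$. Put $z':=g(u')=q(u')$ and $w':=h(v')=q(f(v'))$. Since $q$ preserves cross-ratios,
\[
\frac{|z-w|\,|z'-w'|}{|z-z'|\,|w-w'|}=\frac{|u-f(v)|\,|u'-f(v')|}{|u-u'|\,|f(v)-f(v')|}\gg1 .
\]
Let $a$ be the smaller and $b$ the larger of $|z-z'|$ and $|w-w'|$. By the triangle inequality, $|z-w|\ge a$ or $|z'-w'|\le3b$. In either case $|z-w|\gg a$. Finally, $a\ge|\eta-\eta'|/(4L_g)$ by \eqref{mv} and \eqref{der}, because $L_h\le L_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thsing}]
Points of $G(Y)$ are clearly singular. Suppose that $\xi\notin G(Y)$ is singular, and take $\ep=c/2$. Since $\Delta$ is nonincreasing in each variable, \eqref{sing} provides for each $N\ge N_0$ a point $z\in G(Y)$ with
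\[
H(z)<N,\qquad|\xi-z|<\ep\,\Delta(H(z),N).
\]
These points tend to $\xi$ as $N\to\infty$, so their heights are unbounded by (D). Fix $N$ and $z$ with $H(z)\ge N_0$. The same statement with $H(z)$ in place of $N$ gives a point $w$ with $H(w)<H(z)$ and $|\xi-w|<\ep\,\Delta(H(w),H(z))$. Then $w\ne z$ and $|z-w|<2\ep\,\Delta(H(w),H(z))$, contradicting Lemma \ref{sep}.
\end{proof}

\subsection{Proof of Theorem \ref{thext}}

Take $Y=\{y\}$ and put
\[
\ep_n:=2^n\psi(2^n),\qquad E_n:=\bigcup_{z\in Z_n}B(z,\ep_n2^{-n}).
\]
Since $\psi$ is decreasing, grouping the terms with $2^{n-1}<r\le2^n$ in the given series shows that $\sum\ep_n^\alpha<\infty$. In particular $\psi(r)\to0$. A point of $W_y(\psi)\setminus G(y)$ is therefore within $\psi(H(z))$ of infinitely many distinct $z\in G(y)$, and so lies in infinitely many $E_n$. The countable set $G(y)$ is null, as \eqref{decay} excludes atoms. By the Borel--Cantelli lemma it suffices to show that $\sum\mu(E_n)<\infty$.

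Let $n$ be so large that $\ep_n\le1/4$ and $2^{-n}<r_0$. If $B(z,\ep_n2^{-n})$ has positive measure, it contains a point $x\in K$, and \eqref{decay} gives
\[
\mu\big(B(z,\ep_n2^{-n})\big)\le\mu\big(B(x,4\ep_n2^{-n-1})\big)\le C(4\ep_n)^\alpha\mu\big(B(x,2^{-n-1})\big)\le C(4\ep_n)^\alpha\mu\big(B(z,2^{-n})\big).
\]
By Lemma \ref{count}, no point lies in more than $m$ of the balls $B(z,2^{-n})$ with $z\in Z_n$. Summing over $z$ yields $\mu(E_n)\le Cm(4\ep_n)^\alpha$, which is summable. \qed

\section{Proof of Theorem \ref{thbad}}

By \eqref{reg}, the number of balls of small radius $r$ needed to cover $K$ is at most a constant times $r^{-\delta}$, so $\dim K\le\delta$. It remains to find, for each $0<s<\delta$, a subset of $K\cap\bad_y$ of dimension at least $s$. The idea is that passing to a scale $R$ times smaller creates about $R^\delta$ new balls, of which only $O(\log R)$ have to be discarded.

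Take $Y=\{y\}$ and let $m$ be as in Lemma \ref{count}. Choose $R=2^k\ge4$ so large that
\begin{equation}\label{R}
R^{-1}<r_0\qquad\text{and}\qquad C^{-2}(R/6)^\delta-mk\ \ge\ M:=\lceil R^s\rceil .
\end{equation}
For each $j\ge1$ we construct $M^{j-1}$ closed balls \emph{of level $j$}. They are centred in $K$, have radius $r_j:=R^{-j}$, and are at least $r_j$ apart. The single ball of level $1$ is arbitrary.

Let $x$ be the centre of a ball of level $j$. Take a maximal set $S\subseteq K\cap B(x,r_j/2)$ whose points are at least $3r_{j+1}$ apart. The balls of radius $3r_{j+1}$ about these points cover $K\cap B(x,r_j/2)$, so $\#S\ge C^{-2}(R/6)^\delta$ by \eqref{reg}. Discard every point of $S$ at distance less than $\frac32r_{j+1}$ from some $z\in G(y)$ with
\begin{equation}\label{window}
R^{j-1}\le H(z)<R^j .
\end{equation}
Each $z$ removes at most one point, and can do so only if $z\in B(x,r_j)$. The range \eqref{window} consists of $k$ of the sets $Z_n$, each with $r_j\le2^{-n}$. So Lemma \ref{count} shows that at most $mk$ points are discarded, and by \eqref{R} we can keep $M$ of the others. The closed balls of radius $r_{j+1}$ about these lie in the parent ball and are at least $r_{j+1}$ apart. Doing this for every ball of level $j$ defines level $j+1$.

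Let $F$ be the set of points that lie in a ball of every level. Since $K$ is closed, $F\subseteq K$. Given $\xi\in F$ and $g\in G$, the point $z=g(y)$ satisfies \eqref{window} for some $j\ge1$, and so
\[
|\xi-g(y)|\ \ge\ \frac{r_{j+1}}2\ \ge\ \frac1{2R^2H(z)}\ \ge\ \frac1{2R^2L_g}.
\]
Thus $F\subseteq K\cap\bad_y$.

Finally, let $\nu$ be the probability measure on $F$ that gives mass $M^{1-j}$ to each ball of level $j$. A set $U$ with $r_{j+1}\le\diam U<r_j$ meets at most one such ball, so
\[
\nu(U)\le M^{1-j}\le R^{2s}r_{j+1}^s\le R^{2s}(\diam U)^s .
\]
Hence every countable cover $\{U_i\}$ of $F$ by sets of diameter less than $r_1$ has $\sum(\diam U_i)^s\ge R^{-2s}$. Therefore $\dim F\ge s$. \qed

\begin{rem}
The proofs of Theorems \ref{thext} and \ref{thbad} use (B) only through the boundedness of $y$, and not at all if $y$ is hyperbolic. They therefore apply to a hyperbolic or bounded parabolic fixed point of any nonelementary Kleinian group. With a finite set $Y$ of such points in place of $\{y\}$, the same construction gives $\dim\big(K\cap\bigcap_{y\in Y}\bad_y\big)=\delta$. The absolute winning property, an intermediate step in \cite{BGSV} that has other consequences, is neither used nor reproved here.
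\end{rem}

\end{document}
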